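\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\title{Busy-period analysis of online scheduling algorithms for generalized flow-time problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider preemptive online scheduling on one processor with the objective $\sum_j w_j g(F_j)$, where job $j$ has weight $w_j$ and flow time $F_j$, and $g$ is non-decreasing. Angelopoulos, Lucarelli and Nguyen proved that Highest-Density-First (HDF) is $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive whenever $g$ is concave. Their proof maintains a dual solution and repairs it after every arrival. We prove the same theorem in less than a page, by establishing one inequality for a single busy period and integrating it over density thresholds.

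Busy periods also give short proofs of their bounds for equal-density jobs with general cost functions, for generalized completion time, and for packing constraints. Finally, we show that the ratio $\frac{1+\epsilon}{\epsilon}$ is tight for HDF with concave costs, for every $\epsilon>0$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A finite set $\J$ of jobs is to be scheduled, with preemption, on one processor. Job $j$ is revealed at its \emph{release time} $r_j\ge0$, together with a \emph{processing time} $p_j>0$ and a \emph{weight} $w_j>0$. The ratio $\delta_j=w_j/p_j$ is its \emph{density}. If the job finishes at time $C_j$, its \emph{flow time} is $F_j=C_j-r_j$.

A \emph{cost function} is a non-decreasing map $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. The \emph{Generalized Flow Time Problem} (GFP) of Im {\em et al.}~\cite{IMP} asks to minimize $\sum_j w_jg(F_j)$, and the \emph{Generalized Completion Time Problem} (GCP) asks to minimize $\sum_j w_jg(C_j)$. Already for linear $g$, no online algorithm for GFP has a constant competitive ratio~\cite{BC,Lindermayr}, so we work with \emph{resource augmentation}~\cite{KP}. An algorithm running at unit speed is \emph{$\alpha$-speed $\beta$-competitive} if its cost never exceeds $\beta$ times that of the best offline schedule of speed $1/\alpha$.

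Three algorithms appear in this paper. Among the released and unfinished jobs, HDF runs one of largest density, FIFO runs the one released first, and LIFO runs the one released last. HDF may break ties arbitrarily, while FIFO and LIFO break them by a fixed order.
\bigskip

\noindent
{\bf Related work.} \
For linear $g$, Becchetti {\em et al.}~\cite{BLMP} proved that HDF has ratio $\frac{1+\epsilon}{\epsilon}$ at speed $1+\epsilon$. For arbitrary $g$, Im {\em et al.}~\cite{IMP} proved that it has ratio $O(1/\epsilon)$ at speed $2+\epsilon$. At speed $1+\epsilon$ they obtained ratio $O(1/\epsilon^2)$ for twice-differentiable concave $g$, using a processor-sharing algorithm, and also for FIFO on jobs of equal size and weight.

Angelopoulos, Lucarelli and Nguyen~\cite{ALN} gained a factor of order $1/\epsilon$ in both cases. Their main theorem \cite[Theorem~8]{ALN} states that \emph{HDF is $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for GFP with any concave cost function}. A companion theorem \cite[Theorem~7]{ALN} gives the same guarantee for FIFO, with any cost function, when all densities are equal. The proof of the main theorem updates a dual solution at each arrival by means of two procedures. The first lowers the variables of a changing set of unfinished jobs, and is analyzed by two inductions. The second passes the changes on to the jobs that have already finished, and relies on a structural analysis of the past schedule.

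Etesami~\cite{Etesami} later simplified the dual construction of~\cite{ALN} for GCP. He also treated job-dependent costs, for which he obtained ratio $(1+\epsilon)^2/\epsilon^2$ at speed $(1+\epsilon)^2$ in the twice-differentiable concave case. This bound does not imply the main theorem of~\cite{ALN}, and we know of no earlier proof of that theorem other than the original one.
\bigskip

\noindent
{\bf Contribution.} \
We give a short, self-contained proof of the main theorem of~\cite{ALN}. For any threshold $\theta$, HDF serves the jobs of density at least $\theta$ as if the other jobs did not exist. Take a busy period of these jobs, ending at time $b$, and charge each of its jobs as if it finished at $b$. Subadditivity of $g$ bounds the total charge by the cost of the adversary plus a $\frac1{1+\epsilon}$ fraction of the charge itself. Integrating over $\theta$ then restores the weights.

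The whole proof consists of Lemmas~\ref{lem:blocks} and~\ref{lem:main} and Theorem~\ref{thm:concave}, in Sections~\ref{sec:lp} and~\ref{sec:concave}. It has no update procedure, invariant or induction. As in~\cite{ALN}, it holds for every $\epsilon>0$, needs no smoothness of $g$, and compares the integral cost of HDF with the \emph{fractional} optimum.

Several ingredients come from earlier work. Density thresholds and the decomposition into busy intervals were used for linear objectives by Goemans~\cite{Goemans} and Goemans {\em et al.}~\cite{GQSSW}. Busy periods of a priority level are also standard in real-time scheduling~\cite{Lehoczky}. The way the extra speed absorbs part of the charge is the weak-duality calculation of \cite[Theorem~6]{ALN}, which follows the dual-fitting approach of Anand {\em et al.}~\cite{AGK}. Concavity enters through subadditivity in \cite[Lemma~12]{ALN} as well. What we add is the explicit charge $g(b-r_j)$, taken separately at each threshold, which replaces the entire dual construction.

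The rest of the paper is not needed for the main theorem. Section~\ref{sec:fifo} proves the companion theorem on FIFO. Section~\ref{sec:further} recovers the other applications of the framework of~\cite{ALN}, and Section~\ref{sec:tight} gives a matching lower bound. Table~\ref{table:results} lists the correspondence. We do not treat the separate result on job-dependent costs \cite[Theorem~9]{ALN}, which lies outside that framework.

\begin{table}[ht]
\centering
{\small
\begin{tabular}{|l|l||c|c|}
\hline
Problem & Algorithm & In~\cite{ALN} & Here\\
\hline\hline
\textbf{GFP, concave $g$} & \textbf{HDF} & \textbf{Theorem 8} & \textbf{Theorem~\ref{thm:concave}}\\
\hline
GFP, equal densities, any $g$ & FIFO & Theorem 7 & Theorem~\ref{thm:fifo}\\
\hline
GFP, linear $g$ $(*)$ & HDF & Theorem 1 & Theorems~\ref{thm:concave}, \ref{thm:gcp}\\
\hline
GCP, any $g$ $(*)$ & HDF & Theorem 3 & Theorem~\ref{thm:gcp}\\
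\hline
GFP, equal densities, convex $g$ $(*)$ & FIFO & Theorem 4 & Theorem~\ref{thm:equal}\\
\hline
GFP, equal densities, concave $g$ $(*)$ & LIFO & Theorem 4 & Theorem~\ref{thm:equal}\\
\hline
Packing constraints $(*)$ & rescaled HDF & Theorem 5 & Theorem~\ref{thm:psp}\\
\hline
\end{tabular}}
\caption{Each row has ratio $\frac{1+\epsilon}{\epsilon}$ at speed $1+\epsilon$. Rows marked $(*)$ also have ratio $1$ at speed $1$ for the fractional objective. In the last row, both speeds are multiplied by the parameter $\rho$ of Section~\ref{subsec:psp}.}
\label{table:results}
\end{table}
\bigskip

\noindent
{\bf Notation.} \
We fix $\epsilon>0$ and put
\[
\alpha=1+\epsilon,\qquad \beta=\frac{1+\epsilon}{\epsilon},\qquad\text{so that}\qquad 1-\frac1\alpha=\frac1\beta .
\]
From now on, $C_j$ and $F_j$ refer to the online algorithm, and job $j$ is \emph{pending} during $[r_j,C_j)$. We write $p(S)=\sum_{j\in S}p_j$ and $\J_\theta=\{j\in\J:\delta_j\ge\theta\}$. The indicator of a condition is $\one[\cdot]$. We extend $g$ by setting $g(u)=0$ for $u<0$.

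\section{Linear programming relaxation and blocks}
\label{sec:lp}

A \emph{schedule of speed $s$} is a family $x$ of measurable rates $x_j(t)\ge0$ such that
\[
x_j(t)=0\ \text{ for } t<r_j,\qquad \int_{r_j}^\infty x_j(t)\,dt=p_j,\qquad \sum_{j\in\J}x_j(t)\le s .
\]
Its \emph{fractional cost} is $\sum_j\delta_jX_j$, where
\[
X_j=\int_{r_j}^\infty g(t-r_j)\,x_j(t)\,dt .
\]
Minimizing this cost is the usual linear programming relaxation of GFP. If $x$ finishes job $j$ at time $C_j^*$, then $\delta_jX_j\le w_jg(C_j^*-r_j)$, because $g$ is non-decreasing. An algorithm is therefore $\alpha$-speed $\beta$-competitive for the original, or \emph{integral}, objective provided that
\begin{equation}
\label{eq:goal}
\sum_{j\in\J}w_j\,g(F_j)\le\beta\sum_{j\in\J}\delta_jX_j
\end{equation}
for every schedule $x$ of speed $1/\alpha$. Unless another speed is specified, $x$ denotes an arbitrary such schedule.

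We now turn to the schedule of the algorithm. A set $S$ of jobs is a \emph{block} with \emph{span} $[a,b)$ if $[r_j,C_j)\subseteq[a,b)$ for every $j\in S$, and the algorithm runs a job of $S$ at every time in $[a,b)$. The algorithm \emph{favors} a set $K$ of jobs if it runs a job of $K$ whenever one is pending. For example, HDF favors $\J_\theta$ for every $\theta$.

\begin{lemma}
\label{lem:blocks}
Every set $K$ favored by the algorithm can be partitioned into blocks.
\end{lemma}
\begin{proof}
Group the jobs $j\in K$ according to the connected component of $\bigcup_{i\in K}[r_i,C_i)$ that contains $[r_j,C_j)$. At any time $t$ in a component $[a,b)$, some job of $K$ is pending, so the algorithm runs a job $j\in K$. Since $t\in[r_j,C_j)$, this job belongs to the group of $[a,b)$. Hence each group is a block.
\end{proof}

\section{HDF for online GFP with concave cost functions}
\label{sec:concave}

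A concave cost function is \emph{subadditive}, that is, $g(u+v)\le g(u)+g(v)$ for all $u,v\ge0$. Indeed, for $u+v>0$, concavity and $g(0)=0$ give $g(u)\ge\frac{u}{u+v}g(u+v)$ and $g(v)\ge\frac{v}{u+v}g(u+v)$. We first prove~\eqref{eq:goal} for a single block, with all densities replaced by $1$.

\begin{lemma}
\label{lem:main}
If $g$ is subadditive, then every block $S$ satisfies $\sum_{j\in S}p_j\,g(F_j)\le\beta\sum_{j\in S}X_j$.
\end{lemma}
\begin{proof}
Let $[a,b)$ be the span of $S$. Since $F_j\le b-r_j$, it suffices to bound the finite quantity
\[
\Lambda=\sum_{j\in S}p_j\,g(b-r_j).
\]
The algorithm divides the interval $[a,b)$ among the jobs of $S$. Job $j$ receives $p_j$ units of time, and at each of these times $t$ we have $g(b-t)\le g(b-r_j)$. Hence
\begin{equation}
\label{eq:area}
\int_a^b g(b-t)\,dt\le\Lambda .
\end{equation}
Next, for every $j\in S$ and $t\ge r_j$,
\begin{equation}
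\label{eq:triangle}
g(b-r_j)\le g(t-r_j)+g(b-t).
\end{equation}
This is subadditivity if $t\le b$, and monotonicity if $t>b$. Multiply~\eqref{eq:triangle} by $x_j(t)$, integrate over $t\ge r_j$, and sum over $j\in S$. These rates vanish before $a$ and add up to at most $1/\alpha$, while $g(b-t)$ vanishes after $b$. Together with~\eqref{eq:area}, this gives
\[
\Lambda\;\le\;\sum_{j\in S}X_j+\frac1\alpha\int_a^b g(b-t)\,dt\;\le\;\sum_{j\in S}X_j+\frac{\Lambda}{\alpha}.
\]
Therefore $\Lambda\le\beta\sum_{j\in S}X_j$.
\end{proof}

It remains to put the densities back.

\begin{theorem}
\label{thm:concave}
For every subadditive cost function, and in particular for every concave one, HDF satisfies~\eqref{eq:goal}. It is thus $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for integral GFP.
\end{theorem}
\begin{proof}
Let $\theta>0$. Since HDF favors $\J_\theta$, Lemma~\ref{lem:blocks} partitions this set into blocks. Summing Lemma~\ref{lem:main} over them, we get
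\[
\sum_{j:\,\delta_j\ge\theta}p_j\,g(F_j)\le\beta\sum_{j:\,\delta_j\ge\theta}X_j .
\]
Integrating over $\theta\in(0,\infty)$ multiplies the term of job $j$ on each side by $\delta_j$. As $\delta_jp_j=w_j$, the result is~\eqref{eq:goal}.
\end{proof}

This completes the proof of the main theorem. In the language of~\cite{ALN}, inequality~\eqref{eq:triangle} is the dual constraint at unit density for $\lambda_j=g(b-r_j)$ and $\gamma(t)=g(b-t)$. These values are read off the final schedule, so they never need updating. They are used at a single threshold, so jobs of different densities never need to be compared.

\section{FIFO for online GFP with equal-density jobs}
\label{sec:fifo}

In this section $g$ is an arbitrary cost function. We apply thresholds to the values of $g$, and we replace Lemma~\ref{lem:main} by the observation that a slow schedule falls behind in every block.

\begin{lemma}
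\label{lem:late}
If $S$ is a block with span $[a,b)$, then $\sum_{j\in S}\int_b^\infty x_j(t)\,dt\ge p(S)/\beta$.
\end{lemma}
\begin{proof}
We have $b-a=p(S)$, and no job of $S$ is released before $a$. So by time $b$ the schedule $x$ has done at most $p(S)/\alpha$ units of work on $S$.
\end{proof}

\begin{theorem}
\label{thm:fifo}
If all densities are equal, then FIFO satisfies~\eqref{eq:goal} for every cost function. It is thus $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for integral GFP.
\end{theorem}
\begin{proof}
FIFO favors $\J$, so Lemma~\ref{lem:blocks} partitions $\J$ into blocks. We claim that for each block $S$, with span $[a,b)$, and each $y>0$,
\begin{equation}
\label{eq:level}
\sum_{j\in S}p_j\,\one[g(F_j)>y]\le\beta\sum_{j\in S}\int_{r_j}^\infty\one[g(t-r_j)>y]\,x_j(t)\,dt .
\end{equation}
Integrating over $y$, summing over the blocks and multiplying by the common density then gives~\eqref{eq:goal}.

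We may assume that the left side of~\eqref{eq:level} is positive. Among the jobs $j\in S$ with $g(F_j)>y$, let $i$ be the last to finish, and put $S'=\{j\in S:C_j\le C_i\}$. The left side is at most $p(S')$. FIFO runs the jobs in order of release and without preemption. Hence $S'$ is a block with span $[a,C_i)$, and $r_j\le r_i$ for all $j\in S'$. It follows that $g(t-r_j)\ge g(F_i)>y$ whenever $j\in S'$ and $t\ge C_i$. By Lemma~\ref{lem:late} applied to $S'$, the right side is at least $p(S')$.
\end{proof}

\section{Further applications}
\label{sec:further}

The remaining applications include statements of optimality for fractional objectives. For these we use a folklore fact about unfinished work. Let $q_j^x(t)=\int_t^\infty x_j(u)\,du$, and let $q_j(t)$ be the same quantity for the schedule of the algorithm.

\begin{lemma}
\label{lem:work}
If the algorithm favors $K$ at all times before $t$, then $\sum_{j\in K}q_j(t)\le\sum_{j\in K}q_j^x(t)$ for every schedule $x$ of speed $1$.
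\end{lemma}
\begin{proof}
Let $a\le t$ be smallest such that at every time in $[a,t)$ some job of $K$ is pending. By minimality, the algorithm has finished by time $a$ all jobs of $K$ released before $a$. So its work on $K$ up to time $t$ equals $p(\{j\in K:r_j<a\})+(t-a)$. No schedule of speed $1$ can do more.
\end{proof}

\subsection{Online GCP}

The fractional cost of a schedule $x$ for GCP is $\sum_j\delta_j\int_{r_j}^\infty g(t)x_j(t)\,dt$. As before, it is at most the integral cost of $x$.

\begin{theorem}
\label{thm:gcp}
For every cost function, HDF is $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for integral GCP and optimal for fractional GCP. It is also optimal for fractional weighted flow time.
\end{theorem}
\begin{proof}
For a block $S$ with span $[a,b)$, Lemma~\ref{lem:late} gives
\[
\sum_{j\in S}p_j\,g(C_j)\le p(S)\,g(b)\le\beta\sum_{j\in S}\int_{r_j}^\infty g(t)x_j(t)\,dt .
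\]
Summing over the blocks of $\J_\theta$ and integrating over $\theta$ proves the first statement.

Now let $x$ have speed $1$. Put $\tau_y=\inf\{t:g(t)>y\}$, with $\inf\emptyset=\infty$ and $q_j^x(\infty)=0$. The fractional cost of $x$ equals
\[
\int_0^\infty\!\!\int_0^\infty\sum_{j\in\J_\theta}q_j^x(\tau_y)\,d\theta\,dy ,
\]
and by Lemma~\ref{lem:work} HDF minimizes the integrand at every point. Finally, for $g(t)=t$, fractional GCP and fractional GFP differ by the constant $\sum_jw_jr_j$.
\end{proof}

\subsection{Online GFP with equal densities and convex or concave costs}

\begin{theorem}
\label{thm:equal}
Suppose that all densities are equal. If $g$ is convex, then FIFO is optimal for fractional GFP and $(1+\epsilon)$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for integral GFP. If $g$ is concave, the same holds for LIFO.
\end{theorem}
\begin{proof}
With equal densities, LIFO is a special case of HDF. So the integral statements follow from Theorems~\ref{thm:concave} and~\ref{thm:fifo}.

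Let $x$ have speed $1$, and let $g'$ be the right derivative of $g$ on $(0,\infty)$. For $u>0$ we have $g(u)=g(0^+)+\int_0^ug'(v)\,dv$. Put $K(t,y)=\{j:r_j<t,\ g'(t-r_j)>y\}$. Exchanging the order of integration gives
\[
\sum_{j\in\J}X_j=g(0^+)\,p(\J)+\int_0^\infty\!\!\int_0^\infty\sum_{j\in K(t,y)}q_j^x(t)\,dy\,dt .
\]
Among the jobs released before $t$, those in $K(t,y)$ are released strictly earlier than the others if $g$ is convex, and strictly later if $g$ is concave. Hence FIFO, respectively LIFO, favors $K(t,y)$ before time $t$. By Lemma~\ref{lem:work} it minimizes the integrand at every point.
\end{proof}

\subsection{Packing constraints with positive coefficients}
\label{subsec:psp}

In this problem the objective is weighted flow time, and a schedule of speed $s$ must satisfy $\sum_jb_{ij}x_j(t)\le s$ for $i=1,\dots,m$, where all $b_{ij}$ are positive. Put $B_j=\max_ib_{ij}$ and $\rho=\max_{i,j}B_j/b_{ij}$. The algorithm \emph{rescaled HDF} runs a pending job $j$ with the largest value of $\delta_j/B_j$, at rate $1/B_j$. The adaptation of HDF in~\cite{ALN} ranks the jobs by $\delta_j/\min_ib_{ij}$ instead, and has the same guarantees as those below.

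\begin{theorem}
\label{thm:psp}
Rescaled HDF is $\rho$-speed $1$-competitive for the fractional objective, and $(1+\epsilon)\rho$-speed $\frac{1+\epsilon}{\epsilon}$-competitive for the integral one.
\end{theorem}
\begin{proof}
The algorithm is feasible because $b_{ij}\le B_j$. Multiply the processing time and the rate of each job $j$ by $B_j$. This changes neither objective, and it turns the algorithm into HDF on one processor of unit speed. A schedule $x$ of speed $s/\rho$ for the packing problem becomes a one-processor schedule of speed $s$, since $\sum_jB_jx_j(t)\le\rho\sum_jb_{1j}x_j(t)\le s$. Apply Theorem~\ref{thm:gcp} with $s=1$ and Theorem~\ref{thm:concave} with $s=1/\alpha$.
\end{proof}

\section{A matching lower bound for HDF and FIFO}
\label{sec:tight}

Charging every job up to the end of its block costs nothing in the worst-case ratio, even against the integral optimum.

\begin{proposition}
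For every $\epsilon>0$, the ratio $\frac{1+\epsilon}{\epsilon}$ in Theorems~\ref{thm:concave} and~\ref{thm:fifo} is tight for the concave cost function $g(u)=\min\{u,1\}$.
\end{proposition}
\begin{proof}
Let $n$ be a positive integer, and give all jobs density $1$. Release one job of size $1$ at time $0$. For $i=1,\dots,n^2$, release a short job $i$ of size $1/n$ at time $i/n$. Under FIFO every flow time equals $1$, so the cost is $n+1$.

At speed $1/\alpha$, run short job $\lfloor k\alpha\rfloor$ during $[k\alpha/n,(k+1)\alpha/n)$ for $k=1,\dots,\lfloor n^2/\alpha\rfloor$. These jobs are distinct because $\alpha>1$. Each has flow time at most $(\alpha+1)/n$, and their total weight lies between $n/\alpha-1$ and $n/\alpha$. Together they therefore cost at most $2$. Run the other jobs afterwards. Since $g\le1$, they cost at most their total weight, which is at most $n/\beta+2$. The ratio is thus at least $(n+1)/(n/\beta+4)$, which tends to $\beta$.

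The FIFO schedule is also an HDF schedule of this instance. It becomes the only one after an arbitrarily small change of the weights that makes the densities decrease with the release times.
\end{proof}

\section{Conclusion}

The guarantee of~\cite{ALN} for HDF with concave costs follows from one application of subadditivity in each busy period of each density level. The argument relies on the cost functions of the jobs being multiples of a single function, which is what allows the weights to be split by thresholds. It does not apply as it stands to job-dependent costs. Etesami~\cite{Etesami} asked whether a factor of order $1/\epsilon$ can be saved in that setting too, and we leave this question open.

\end{document}
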